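# A short proof of a corrected Jordan-like characterization of automorphism groups of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klavík, Nedela and Zeman described the automorphism groups of planar graphs recursively, using inhomogeneous wreath products. We show that their two main theorems are false as stated: each omits some groups. The description becomes correct once the products are twisted by involutions. We give a short proof of the corrected theorems, in both directions. It consists of one minimality argument, one splitting formula and one convex hull construction, together with Mani's theorem.

**Keywords:** planar graph, automorphism group, spherical group, twisted wreath product.

**MSC2020 classification:** primary 05C10, secondary 05E18, 20E22.

## 1 Introduction

Every finite group is the automorphism group of a graph, by a theorem of Frucht [3]. For trees the situation is very different. Their groups are those built from the trivial group by direct products and by wreath products with symmetric groups. This goes back to Jordan [5], and recursive descriptions of this kind are called *Jordan-like*. We are concerned with the following question.

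> *Which operations generate the automorphism groups of planar graphs?*

A graph consisting of $n_i$ copies of each of the pairwise non-isomorphic connected graphs $X_i$ has the group $\prod_i \operatorname{Aut}(X_i)\wr\mathbb S_{n_i}$. So it suffices to treat the class $\mathsf{PLANAR}$ of *connected* planar graphs. We write $\operatorname{Aut}(\mathsf{PLANAR})$ for the class of their automorphism groups and $\operatorname{Stab}(\mathsf{PLANAR})$ for the class of their vertex-stabilizers, both up to isomorphism.

**Earlier characterizations.** Babai [1] gave the first description, which is not a recursion on abstract groups. A Jordan-like one was proposed by Klavík, Nedela and Zeman [6]. If $Q$ acts on a set with orbits $\Omega_1,\dots,\Omega_m$, their *inhomogeneous wreath product* is $(\prod_i G_i^{\Omega_i})\rtimes Q$, where $Q$ only permutes the coordinates. They define two classes.

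- $\mathcal F$ is generated from the trivial group by direct products, by $G\wr\mathbb S_n$ and $G\wr\mathbb C_n$, and by inhomogeneous wreath products with $\mathbb D_n$. The orbits allowed for $\mathbb D_n$ are the regular one and the vertices and the edges of an $n$-gon.
- $\mathcal P$ consists of the inhomogeneous wreath products of groups from $\operatorname{Stab}(\mathsf{PLANAR})$ with a finite subgroup of $O(3)$, over pairwise non-equivariant orbits of points of the sphere.

Their main results, Theorems 7.2 and 7.5, assert that $\operatorname{Stab}(\mathsf{PLANAR})=\mathcal F$ and $\operatorname{Aut}(\mathsf{PLANAR})=\mathcal P$. (All references to [6] are to its current arXiv version.) We do not prove these equalities, because only one inclusion in each is true.

**Theorem 1.1.** *We have $\mathcal F\subsetneq\operatorname{Stab}(\mathsf{PLANAR})$ and $\mathcal P\subsetneq\operatorname{Aut}(\mathsf{PLANAR})$.*

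The counterexamples are in Section 7. The first has 39 vertices and can be checked independently of the rest of the paper. We know of no earlier correction of [6].

**The corrected characterization.** Theorems 6.1 and 6.5 determine both classes exactly. We keep the plan of [6]: first the vertex-stabilizers, then one product with a spherical group. The proof has three ingredients.

The first is graph-theoretical. We take a minimal invariant set of vertices to which the rest of the graph is attached along at most two vertices at a time (Lemma 4.2). This replaces the extended multigraphs, the four kinds of atoms and the reduction series of [2, 6]. Such a set plays the role of the centre of Tutte's decomposition [10], which we do not use. The proof adapts the argument on smallest fragments due to Watkins [11] and Mader [7].

The second is group-theoretical. An automorphism exchanging the two vertices of a cut may act non-trivially on the group of the subgraph attached there. We therefore carry an involution through the recursion and use the twisted wreath products of Neumann [9]. The complement in Theorem 4.3 is constructed as in [6, Theorem 4.10], but one formula now covers all cases. Pole-reversing automorphisms are also tracked in graph enumeration; see [4].

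The third is geometric. A single convex hull realizes every spherical group with prescribed orbits (Lemma 5.3). This replaces the orbifolds and the polyhedra built in [6] for fourteen families of groups. Apart from textbook facts, the proof of the characterization quotes only Mani's theorem [8].

## 2 Graphs

Graphs are finite and simple. A *cell* of a graph is a vertex or an edge, regarded as a set of one or two vertices. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. Gluing two planar graphs along a cell gives a planar graph.

**Rooted graphs.** A *rooted graph* $(X,R)$ is a connected graph $X$ with a set $R$, empty or a cell, such that $N(C)=R$ for every component $C$ of $X-R$. It is *prime* if $X-R$ has exactly one component. We write $\operatorname{Aut}(X)_R$ and $\operatorname{Aut}(X)_{(R)}$ for the setwise and the pointwise stabilizer of $R$. If $R$ is an edge, a *reversal* is an automorphism exchanging its ends.

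**Coloured graphs.** Our constructions use vertex colours, which automorphisms must preserve. They can be removed at the end. Number the colours by integers $i\ge3$, and attach three pendant paths of lengths $1$, $2$ and $i$ to each vertex of colour $i$. The old vertices are now exactly those of degree at least three. So planarity, the automorphism group and its action on the old vertices are unchanged.

## 3 Elements of group theory

We write $\mathbb S_n$, $\mathbb A_n$ and $\mathbb C_n$ for the symmetric, alternating and cyclic groups, with $\mathbb C_2=\{0,1\}$. The dihedral group of order $2n$ is $\mathbb D_n=\langle s,t\mid s^2=t^2=(st)^n=1\rangle$, for $n\ge1$. The cosets of $\langle s\rangle$ and of $\langle t\rangle$ are the *vertices* and the *edges* of the $n$-gon.

A *group with involution* is a pair $(G,\tau)$, where $G$ is a finite group, $\tau\in\operatorname{Aut}(G)$ and $\tau^2=\mathrm{id}$. We allow $\tau=\mathrm{id}$, and often write $\bar g$ for $\tau(g)$. If an element $t$ of a larger group normalizes $G$ and $t^2=1$, then $(G,t)$ means $G$ with conjugation by $t$.

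**Twisted wreath products.** A *type* in a finite group $Q$ is a pair $(H,\chi)$, where $H\le Q$ and $\chi\colon H\to\mathbb C_2$ is a homomorphism. For $s\in Q$ of order two, $[s]$ denotes the type $(\langle s\rangle,\chi)$ with $\chi\neq0$.

Given groups with involution $(G_i,\tau_i)$ and types $(H_i,\chi_i)$, put
$$B_i=\{f\colon Q\to G_i \;:\; f(qh)=\tau_i^{\chi_i(h)}(f(q))\text{ for all }q\in Q,\ h\in H_i\}.$$
This is a group under pointwise multiplication, isomorphic to $G_i^{|Q:H_i|}$. The group $Q$ acts on it by $(pf)(q)=f(p^{-1}q)$. The *twisted wreath product* with *factors* $G_i$ and *base* $B=B_1\times\dots\times B_m$ is
$$(G_1,\dots,G_m)\wr\wr\, Q=B\rtimes Q .$$
When all $\chi_i$ vanish, this is the inhomogeneous wreath product with orbits $Q/H_i$.

**Lemma 3.1.** *The following changes preserve the base up to a $Q$-equivariant isomorphism:*

1. *replacing a type by a conjugate type;*
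2. *replacing two factors of the same type by their direct product;*
3. *replacing a factor $G$ of type $(H,0)$ by $(G,\mathrm{id})$ of any type $(H,\chi)$;*
4. *replacing a factor $G$ of type $(\{1\},0)$ by $G\times G$, with the involution exchanging the coordinates, of any type $[s]$.*

*Moreover, if $\chi_i$ extends to a homomorphism $\chi\colon Q\to\mathbb C_2$, then $B_i\cong G_i^{Q/H_i}$, where $q$ permutes the coordinates and applies $\tau_i^{\chi(q)}$ to each.*

*Proof.* For (1), to pass from $H$ to $g^{-1}Hg$, send $f$ to $q\mapsto f(qg^{-1})$. Parts (2) and (3) hold by definition. For (4), send $f$ to $q\mapsto(f(q),f(qs))$. For the last statement, send $f$ to $qH_i\mapsto\tau_i^{\chi(q)}(f(q))$. ∎

## 4 Reduction to 3-connected graphs

### 4.1 Cores

Let $X$ be connected. A non-empty set $U\subseteq V(X)$ is a *core* if, for every component $C$ of $X-U$, we have $|N(C)|\le2$ and $X-C$ is connected.

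Contracting each such $C$ into one of its neighbours gives a graph $Y$ on $U$, the *torso*. Two vertices are adjacent in $Y$ exactly when they are joined in $X$ by a path with no inner vertex in $U$. Hence:

> $(*)$ For $Z\subseteq U$, two vertices of $U\setminus Z$ are connected in $X-Z$ if and only if they are connected in $Y-Z$.

For a cell $T$ of $Y$, the *piece* $X_T$ is the subgraph of $X$ induced by $T$ and all components $C$ of $X-U$ with $N(C)=T$. If $T$ is an edge missing from $X$, we add it to the piece. Then $(X_T,T)$ is a rooted graph.

**Lemma 4.1.** *(a) If $X$ is planar, then so are $Y$ and all the pieces. (b) Every core $U'$ of $Y$ is a core of $X$.*

*Proof.* (a) The torso is a minor of $X$. So is $X[C\cup\{u,v\}]+uv$ when $N(C)=\{u,v\}$, because $X-C$ contains a $u$–$v$ path. The piece at an edge is obtained by gluing such graphs along $uv$. The piece at a vertex is a subgraph of $X$.

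(b) Let $C$ be a component of $X-U'$. If $C$ misses $U$, it is a component of $X-U$ and there is nothing to prove. Otherwise $C'=C\cap U$ is a component of $Y-U'$, by $(*)$. Applying $(*)$ to the sets $U'\setminus\{z\}$ gives $N_X(C)=N_Y(C')$.

It remains to show that if this set is a pair $\{u,v\}$, then $X-C$ contains a $u$–$v$ path. By $(*)$, there is one in $X-C'$. Each vertex of $C\setminus C'$ lies in a component of $X-U$ that has a neighbour in $C'$, and so has at most one neighbour outside $C'$. The path cannot pass through such a component, so it avoids $C$. ∎

**Lemma 4.2.** *Every prime rooted graph $(X,R)$ has an $\operatorname{Aut}(X)_R$-invariant core $U\supsetneq R$ whose torso is $K_1$, $K_2$, a cycle, or 3-connected.*

*Proof.* The set $V(X)$ is an invariant core properly containing $R$. Let $U$ be a minimal such core and $Y$ its torso. By $(*)$, the rooted graph $(Y,R)$ is prime, so no subset of $R$ separates $Y$. By Lemma 4.1(b), $Y$ has no invariant core strictly between $R$ and $U$.

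We are done unless the least size $k$ of a separating set of $Y$ is 1 or 2. For a separating $k$-set $T$, every component of $Y-T$ has neighbourhood $T$. Some component misses $R$, since $R$ is a clique. Choose $T$ and such a component $A$ with $|A|$ minimum, and let $A^*$ be the union of the other components. The graph $Y-A$ is connected, and stays connected when a proper subset of $T$ is deleted.

Suppose that no image of $T$ under $\operatorname{Aut}(X)_R$ meets $A$. Let $U'$ be the complement in $U$ of the union of all images of $A$. It contains all images of $T$, so the images of $A$ are the components of $Y-U'$. Thus $U'$ is an invariant core with $R\subsetneq R\cup T\subseteq U'\subsetneq U$, a contradiction.

Hence some separating $k$-set $T'$ contains a vertex $a\in A$. If $T'$ missed $A^*$, then $(A^*\cup T)\setminus T'$ would be connected. Some component of $Y-T'$ would then lie in $A\setminus\{a\}$, contrary to the choice of $A$. So $k=2$ and $T'=\{a,b\}$ with $b\in A^*$.

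Each component of $Y-T'$ is adjacent to both $a$ and $b$, and therefore meets $T$. So there are exactly two components $C_1,C_2$, and $C_i$ contains exactly one vertex $t_i$ of $T$. Now $N(A\cap C_i)\subseteq\{a,t_i\}$, and the choice of $A$ forces $A\cap C_i=\emptyset$. Thus $A=\{a\}$. We have shown that $Y$ is 2-connected and has a vertex $a\notin R$ of degree two.

Suppose that $Y$ is not a cycle. Let $U'$ consist of $R$ and all vertices of degree at least three, so that $U'\neq\emptyset$. Each component of $Y-U'$ is a path joined to $U'$ by exactly two edges. Deleting it leaves $Y$ connected, since $Y$ has no bridge. So $U'$ is an invariant core avoiding $a$, which forces $U'=R$. But then $Y-R$ is a single such path with neighbourhood $R$, and $Y$ is a cycle after all. ∎

### 4.2 Recursive construction of automorphism groups

If a group $Q$ acts on a graph, the *type of a cell* $T$ is $(Q_T,\chi)$, where $\chi(h)=1$ exactly when $h$ exchanges two vertices of $T$.

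**Theorem 4.3.** *Let $(X,R)$ be a rooted graph, possibly coloured, and let $U\supseteq R$ be a core invariant under $\Gamma=\operatorname{Aut}(X)_R$. Let $Q$ be the group induced by $\Gamma$ on $U$. Let $T_1,\dots,T_m$ represent its orbits on the cells of the torso, with types $(H_i,\chi_i)$. Suppose that $t_i\in\operatorname{Aut}(X_{T_i})_{T_i}$ satisfies $t_i^2=1$ and is a reversal if $\chi_i\ne0$. Then*
$$\Gamma\cong(G_1,\dots,G_m)\wr\wr\,Q,\qquad G_i=\bigl(\operatorname{Aut}(X_{T_i})_{(T_i)},\,t_i\bigr),$$
*with these types, by an isomorphism commuting with the projections onto $Q$.*

*Proof.* An element of $\Gamma$ inducing $q$ maps each $X_T$ onto $X_{qT}$. Conversely, let $q\in Q$, and take for each cell $T$ an isomorphism $X_T\to X_{qT}$ agreeing with $q$ on $T$. These maps combine to an element of $\Gamma$. In particular, the kernel of $\Gamma\to Q$ is $\prod_T\operatorname{Aut}(X_T)_{(T)}$.

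Fix $i$ and drop it from the notation. Choose isomorphisms $\varphi_q\colon X_T\to X_{qT}$ agreeing with $q$ on $T$, such that
$$\varphi_{qh}=\varphi_q\,t^{\chi(h)}\qquad(q\in Q,\ h\in H).$$
To do so, choose $\varphi_q$ freely for one $q$ in each coset, and let the formula define the others.

For $p\in Q$, let $\hat p$ act on $X_{qT}$ as $\varphi_{pq}\varphi_q^{-1}$. This depends only on the coset $qH$. Doing so for all $i$ gives a homomorphism $p\mapsto\hat p$ that splits $\Gamma\to Q$.

For $k$ in the kernel, put $f_k(q)=\varphi_q^{-1}k\varphi_q$. Then $f_k(qh)=t^{\chi(h)}f_k(q)t^{\chi(h)}$. Taken over all $i$, the maps $k\mapsto f_k$ identify the kernel with the base. Finally, $f_{\hat pk\hat p^{-1}}(q)=f_k(p^{-1}q)$, which is the required action. ∎

## 5 Spherical groups and 3-connected planar graphs

A *spherical group* is a finite subgroup $S$ of $O(3)$, acting on the unit sphere. A type $(S_x,\chi)$ is *admissible at the point $x$* in two cases: if $\chi=0$, or if $S_x$ preserves a tangent line at $x$ and $\chi$ records which elements reverse that line. A *frame* for $S$ is a non-empty list of points $x_1,\dots,x_m$ from distinct orbits, each with an admissible type $(S_{x_i},\chi_i)$.

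**Groups fixing a point.** A spherical group fixing a point $z$ is a finite subgroup of $O(2)$. It is either a group $\mathbb C_n$ of rotations, or a group $\mathbb D_n$ generated by reflections $s,t$. The stabilizer of a point other than $\pm z$ is trivial or conjugate to $\langle s\rangle$ or $\langle t\rangle$.

If $n\ge3$, no tangent line at $z$ is invariant. For $\mathbb D_2$, the invariant lines are the two lying in the mirrors. Applying this to a stabilizer $S_x$ gives:

> $(**)$ A type $(S_x,\chi)$ with $\chi\ne0$ is admissible exactly when $|S_x|=2$, or when $S_x=\mathbb D_2$ and $\ker\chi$ is generated by a reflection.

**From graphs to frames.**

**Theorem 5.1** (Mani [8]). *Every 3-connected planar graph is the graph of a convex polytope in $\mathbb R^3$ such that each automorphism of the graph is induced by an isometry of the polytope.*

**Lemma 5.2.** *Let $Y$ be $K_1$, $K_2$, a cycle, or a 3-connected planar graph, and let $Q\le\operatorname{Aut}(Y)$. Then $Q$ can be identified with a spherical group so that there is an injective equivariant map $T\mapsto x_T$ from the cells to the sphere, and the type of $T$ is admissible at $x_T$.*

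*Proof.* Represent $K_1$ by a point of the sphere, and $K_2$ by a chord avoiding the origin. Represent a cycle by a regular polygon and a 3-connected graph by Mani's polytope, both with the barycentre of the vertices at the origin. In each case $\operatorname{Aut}(Y)$ acts faithfully by orthogonal maps.

Let $x_T$ be the radial projection of the midpoint of $T$. This map is injective and equivariant, so $Q_T=Q_{x_T}$. If $T$ is an edge, use the tangent line of the projected edge. ∎

**From frames to graphs.**

**Lemma 5.3.** *For every frame of a spherical group $S$, there is a connected coloured planar graph $Y$ with $\operatorname{Aut}(Y)=S$ that has cells $T_1,\dots,T_m$, in distinct orbits, of the types $(S_{x_i},\chi_i)$. The cell $T_i$ is an edge exactly when $\chi_i\neq0$.*

*Proof.* Pick a point $x_0$ with trivial stabilizer, outside the given orbits. Choose $\varepsilon$ so small that the closed caps of radius $\varepsilon$ around the points in the orbits of $x_0,\dots,x_m$ are pairwise disjoint. Define sets $T_i$ as follows.

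- $T_0$ consists of three points on the boundary of the cap around $x_0$.
- If $\chi_i=0$, then $T_i=\{x_i\}$.
- If $\chi_i\neq0$, then $T_i$ consists of the two boundary points of the cap around $x_i$ in the directions of the tangent line.

Let $P$ be the convex hull of all $S$-images of $T_0,\dots,T_m$. All these points are vertices of $P$, since they lie on the sphere. When $|T_i|\ge2$, the plane bounding its cap contains $T_i$ and has all the other points strictly on one side. Hence $P$ is three-dimensional, $T_0$ is a face, and $T_1,\dots,T_m$ are cells of the required types.

Form $Y$ from the graph of $P$ by adding a vertex in each face, joined to all vertices of that face. Colour the vertices by their $S$-orbits. Then $S\le\operatorname{Aut}(Y)$.

Conversely, let $g\in\operatorname{Aut}(Y)$. It permutes the added vertices, and therefore the faces of $P$. After composing $g$ with an element of $S$, we may assume that it preserves the face $T_0$. The three vertices of $T_0$ have distinct colours, so they are fixed. If a face is fixed pointwise, then so is every face sharing an edge with it. Hence $g=1$. ∎

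## 6 Jordan-like characterization

### 6.1 Vertex-stabilizers of planar graphs

**Theorem 6.1.** *The class $\operatorname{Stab}(\mathsf{PLANAR})$ consists of the underlying groups of the members of $\mathcal I$. Here $\mathcal I$ is the class of groups with involution defined inductively, up to isomorphism, by the following rules, in which $G,G_0,G_1,G_2\in\mathcal I$ and $n\ge1$.*

- *(a) $\{1\}\in\mathcal I$.*
- *(b) $G_1\times G_2\in\mathcal I$, with the involution $(g_1,g_2)\mapsto(\bar g_1,\bar g_2)$.*
- *(c) $G\wr\mathbb S_n\in\mathcal I$, with the involution $(g_1,\dots,g_n;\pi)\mapsto(\bar g_1,\dots,\bar g_n;\pi)$.*
- *(d) $G\wr\mathbb C_n\in\mathcal I$, with the identity.*
- *(e) $(G_1^n\times G_2^n)\rtimes\mathbb D_n\in\mathcal I$, with the identity. Here $\mathbb D_n$ permutes the two sets of coordinates as the vertices and the edges of the $n$-gon, and each reflection also applies $g\mapsto\bar g$ in every coordinate.*
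- *(f) $G\times G\in\mathcal I$, with the involution $(g,h)\mapsto(h,g)$.*
- *(g) $(G_0\times G_1^2\times G_2^2)\rtimes\langle s\rangle\in\mathcal I$, with the involution $t$. Here $s$ has order two, $t$ fixes $s$, and*
$$s(a;b,b';c,c')=(\bar a;\bar b,\bar b';c',c),\qquad t(a;b,b';c,c')=(a;b',b;\bar c,\bar c').$$

We record some consequences of the rules. With $n=1$, rule (d) replaces any involution by the identity; we use this without mention. So the changes in Lemma 3.1 keep the factors in $\mathcal I$. With $n=1$ and $G_2$ trivial, rule (e) turns $(G,\tau)$ into $G\rtimes_\tau\mathbb C_2$.

By the last part of Lemma 3.1, rules (d)–(g) describe twisted wreath products $B\rtimes Q$, as follows.

| Rule | $Q$ | Types of the factors | Result |
|---|---|---|---|
| (d) | $\mathbb C_n$ | $(\{1\},0)$ | $(B\rtimes Q,\mathrm{id})$ |
| (e) | $\mathbb D_n$ | $[s]$, $[t]$ | $(B\rtimes Q,\mathrm{id})$ |
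| (f) | $\langle t\rangle$ | $(\{1\},0)$ | $(B,t)$ |
| (g) | $\mathbb D_2$ | $(Q,\chi)$ with $\ker\chi=\langle t\rangle$, $[s]$, $[t]$ | $(B\rtimes\langle s\rangle,t)$ |

The next lemma gives one inclusion of the theorem, and the two after it give the other.

**Lemma 6.2.** *Let $(X,R)$ be a planar rooted graph with $R\neq\emptyset$, and let $K=\operatorname{Aut}(X)_{(R)}$. There is $t\in\operatorname{Aut}(X)_R$ such that $t^2=1$, $(K,t)\in\mathcal I$, and $t$ is a reversal if $(X,R)$ has one.*

*Proof.* We use induction on the number of vertices of $X-R$. If there are none, the claim is trivial.

**Suppose that $X-R$ has several components.** The induction hypothesis applies to the *branches* $X[C\cup R]$, where $C$ is a component. Sort them into classes under isomorphisms fixing $R$ pointwise. A class of $n$ branches, each with pointwise stabilizer $G$, contributes $G\wr\mathbb S_n$, and $K$ is the direct product of these groups. If there is no reversal, take $t=1$.

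Otherwise, let $\sigma$ be a reversal. It permutes the classes, and $\sigma^2$ preserves each class. We define $t$ class by class.

- If $\sigma$ preserves a class, then its branches have reversals. Take the involution given by induction on one branch, and copy it to the others by isomorphisms fixing $R$ pointwise. This is rule (c).
- If $\sigma$ exchanges two classes, use $\sigma$ on the first and $\sigma^{-1}$ on the second. This is rule (f), applied to $G\wr\mathbb S_n$.

These maps combine to a reversal $t$ of order two, and $(K,t)\in\mathcal I$ by (b).

**Suppose that $(X,R)$ is prime.** Take the core $U\supsetneq R$ from Lemma 4.2. Its pieces are planar and have fewer vertices outside the root. So induction supplies the elements $t_i$ needed in Theorem 4.3, and
$$\Gamma=\operatorname{Aut}(X)_R=B\rtimes Q$$
with all factors in $\mathcal I$. By Lemma 5.2, $Q$ is a spherical group fixing $z=x_R$, and the types come from a frame. If $Q$ is trivial, (b) applies. Otherwise there are three cases, in which we use $(**)$ and merge factors by Lemma 3.1. Missing factors are taken to be trivial.

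*Case 1: $Q=\mathbb C_n$ or $\mathbb D_n$, with $n\ge3$.* The only admissible type at $\pm z$ is $(Q,0)$. So $K=\Gamma$, and the factors at $\pm z$ are direct factors of $\Gamma$. The others merge into one factor of type $(\{1\},0)$ for $\mathbb C_n$, and into two of types $[s]$ and $[t]$ for $\mathbb D_n$. Thus $(K,\mathrm{id})\in\mathcal I$, by (b) and by (d) or (e).

*Case 2: $Q=\langle t\rangle$ has order two.* All factors merge into one of type $[t]$. Hence $(L,t)\in\mathcal I$ for $L=B$.

*Case 3: $Q=\mathbb D_2$.* Name the reflections $s,t$ so that $s$ fixes $R$ pointwise, and put $L=B\rtimes\langle s\rangle$. A factor of type $(Q,\chi)$ with $\chi(s)=0$ is a direct factor of $L$, on which $t$ acts trivially or by the given involution. The other factors merge into the three factors of (g). Hence $(L,t)\in\mathcal I$, by (g) and (b).

In Cases 2 and 3 we have $\Gamma=L\rtimes\langle t\rangle$ and $L\le K$. If $t$ is a reversal, then $K=L$ and we are done. Otherwise $K=\Gamma$, and $(K,\mathrm{id})\in\mathcal I$ by (e) with $n=1$. ∎

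A *network* for $(G,\tau)$ is a connected coloured planar graph $M$, with a root edge $R=uv$ and a reversal $t$ of order two, such that $(\operatorname{Aut}(M)_{(R)},t)\cong(G,\tau)$. We may always assume that $(M,R)$ is a prime rooted graph. Indeed, add a path $uu'v'v$ through two new vertices of one colour, and take $u'v'$ as the root.

**Lemma 6.3.** *Let $S$ be a spherical group with a frame, and suppose that $G_1,\dots,G_m$ have networks. Then the graph $Y$ of Lemma 5.3 extends to a connected coloured planar graph $X$ with $\operatorname{Aut}(X)\cong(G_1,\dots,G_m)\wr\wr\,S$. This group acts on $Y$ through its projection onto $S$.*

*Proof.* Take prime networks that use no colour of $Y$. At every cell in the orbit of $T_i$, attach a copy of the network for $G_i$. If the cell is an edge, identify it with the root edge. If it is a vertex, identify it with one end of the root edge, and give the other end a new colour, the same in all copies. The vertices of $Y$ keep their colours.

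The resulting graph $X$ is planar, and $V(Y)$ is an invariant core with torso $Y$. Every element of $S=\operatorname{Aut}(Y)$ extends to $X$, because the networks have reversals. Now apply Theorem 4.3 with $R=\emptyset$. The cells with nothing attached give trivial factors. ∎

**Lemma 6.4.** *Every member of $\mathcal I$ has a network.*

*Proof.* We use induction on the rules. For (a), take $K_2$. For (b), glue two networks along their root edges, using disjoint sets of colours outside the root. For (c), glue $n$ copies of one prime network along their root edges.

For (d)–(g), represent the group $Q$ from the table as a spherical group fixing a point $z$, with $s$ and $t$ acting as reflections. The types in the table form a frame avoiding $z$. Namely, use a generic point for $(\{1\},0)$, generic points of the mirrors for $[s]$ and $[t]$, and $-z$ for the first type in (g).

Add the point $z$, with the trivial group as its factor. Give it the type $(Q,0)$ in (d) and (e), the type $[t]$ in (f), and the type $(Q,\chi)$ with $\ker\chi=\langle s\rangle$ in (g). Lemma 6.3 gives a graph with automorphism group $B\rtimes Q$ and an invariant cell corresponding to $z$.

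In (f) and (g), this cell is an edge reversed by $t$. Its pointwise stabilizer is $B$ or $B\rtimes\langle s\rangle$, respectively, so we take it as the root. In (d) and (e), the cell is a vertex $w$. Add a triangle $uvw$, with $u$ and $v$ of one new colour. Take $uv$ as the root and the transposition of $u$ and $v$ as the reversal. ∎

*Proof of Theorem 6.1.* Lemma 6.2 with $|R|=1$ shows that every vertex-stabilizer underlies a member of $\mathcal I$. Conversely, take a network for $G\in\mathcal I$, with root $uv$, and give $v$ a new colour. The stabilizer of $u$ is then $G$. Remove the colours as in Section 2. ∎

### 6.2 Composition with spherical groups

**Theorem 6.5.** *The class $\operatorname{Aut}(\mathsf{PLANAR})$ consists of the twisted wreath products*
$$(G_1,\dots,G_m)\wr\wr\,S,$$
*where $G_1,\dots,G_m\in\mathcal I$, the group $S$ is spherical, and the types are those of a frame for $S$. The types may be required to be pairwise non-conjugate.*

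*Proof.* If $X$ is connected and planar, then $(X,\emptyset)$ is prime. Take the core from Lemma 4.2 and apply Lemma 6.2 to its pieces. Theorem 4.3 and Lemma 5.2 then give $\operatorname{Aut}(X)$ in the stated form. Factors of conjugate types merge by Lemma 3.1. The converse follows from Lemmas 6.3 and 6.4, after removing the colours. ∎

## 7 The theorems of Klavík, Nedela and Zeman

We now prove Theorem 1.1. In this section we use the classical fact that the only non-solvable spherical groups are isomorphic to $\mathbb A_5$ or $\mathbb A_5\times\mathbb C_2$.

**Lemma 7.1.** *There is a connected planar graph $X$ with a vertex $w$ such that $\operatorname{Aut}(X)=\operatorname{Aut}(X)_w\notin\mathcal F$.*

*Proof.* Join two vertices $u,v$ by a path $uwv$ and by six paths $ua_ib_iv$. Attach two leaves to each $a_i$ and to each $b_i$. Then
$$W=\operatorname{Aut}(X)=\operatorname{Aut}(X)_w=V\rtimes(\mathbb S_6\times\mathbb C_2),\qquad V=\mathbb C_2^{12}.$$
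The group $\mathbb S_6\times\mathbb C_2$ permutes the twelve coordinates faithfully and transitively. Hence $V$ is its own centralizer and $|Z(W)|=2$. Also, $\mathbb A_6$ occurs exactly once as a composition factor of $W$.

We claim that a group in $\mathcal F$ in which $\mathbb A_6$ occurs exactly once has a direct factor $H\wr\mathbb S_6$. Consider the last operation in its construction. If it is a wreath product with $\mathbb S_6$, we are done. Otherwise the outer group, which is trivial for a direct product, has no composition factor $\mathbb A_6$. So $\mathbb A_6$ occurs in exactly one coordinate of the base. That coordinate forms an orbit of size one and is therefore a direct factor. The claim follows by induction.

Suppose then that $W\cong(H\wr\mathbb S_6)\times L$. Comparing orders gives $|H|^6|L|=2^{13}$. So $H$ and $L$ are 2-groups and $L\ne\{1\}$. The centre of $W$ has order two and contains a copy of $Z(H)\times Z(L)$, so $H$ is trivial. Then $W$ has a normal subgroup $\mathbb A_6$. It meets the normal subgroup $V$ trivially and hence centralizes it, a contradiction. ∎

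The claim in this proof survives a final inhomogeneous wreath product with any spherical group. So $W$ already refutes the two theorems of [6] taken together. The second theorem also fails by itself, when the true class of vertex-stabilizers is used.

**Lemma 7.2.** *Some group in $\operatorname{Aut}(\mathsf{PLANAR})$ is not an inhomogeneous wreath product of groups from $\operatorname{Stab}(\mathsf{PLANAR})$ with a spherical group, for any action of the latter.*

*Proof.* Let $K=(\mathbb C_2\times\mathbb C_2)\wr\mathbb S_2$, with the involution given by (f) and (c). It has order $2^5$. Its centre is $\mathbb C_2\times\mathbb C_2$, and the involution exchanges these two coordinates.

Let $\Gamma=B\rtimes\mathbb A_5$ be the twisted wreath product of $K$ with the rotation group of the icosahedron, of type $[t]$ for a half-turn $t$. By Theorem 6.5, $\Gamma\in\operatorname{Aut}(\mathsf{PLANAR})$. We have $B\cong K^{30}$. The centre of $\Gamma$ consists of the constant functions whose value lies in $Z(K)$ and is fixed by the involution. Thus
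$$|B|=2^{150},\qquad |Z(B)|=2^{60},\qquad |Z(\Gamma)|=2 .$$

Suppose that $\Gamma\cong(\prod_iG_i^{\Omega_i})\rtimes S$ is a product as in the statement. By Theorem 6.1 and induction on its rules, a vertex-stabilizer with a composition factor $\mathbb A_5$ contains $\mathbb S_5$. But a subgroup $\mathbb S_5$ of $\Gamma$ would meet $B$ trivially and embed in $\mathbb A_5$. So all $G_i$ are 2-groups, and $S$ is $\mathbb A_5$ or $\mathbb A_5\times\mathbb C_2$.

Since $\prod_iZ(G_i)$ embeds in $Z(\Gamma)$, exactly one factor $G$ is non-trivial, and $|Z(G)|=2$. Let $\Omega$ be its orbit.

If $S\cong\mathbb A_5$, then $G^\Omega\cong B$, as both are the largest normal 2-subgroup. Comparing centres gives $|\Omega|=60$, and $|G|^{60}=2^{150}$ is impossible.

If $S\cong\mathbb A_5\times\mathbb C_2$, then $|G|^{|\Omega|}=2^{149}$. So $|\Omega|$ divides both 149 and 120, and equals one. Then $\Gamma\cong G\times S$ has a centre of order four, a contradiction. ∎

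*Proof of Theorem 1.1.* Equip all groups with the identity as their involution. The operations defining $\mathcal F$ are then instances of (b)–(e), once a regular orbit of $\mathbb D_n$ has been absorbed by Lemma 3.1. The groups in $\mathcal P$ are those of Theorem 6.5 with all $\chi_i=0$. This gives the two inclusions. They are strict by Lemmas 7.1 and 7.2. ∎

**The gap in the earlier proof.** In [6, Theorem 4.12], the twisting is excluded because every symmetric proper atom has a reversal centralizing its pointwise stabilizer. Planar atoms do have this property. However, the conclusion needs it for the *expanded* atoms, where it can fail. One path $ua_ib_iv$ from Lemma 7.1, with its four leaves, is an example. Its pointwise stabilizer is $\mathbb C_2\times\mathbb C_2$, and every reversal exchanges the two factors.

## References

[1] L. Babai, Automorphism groups of planar graphs II, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975, 29–84.

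[2] J. Fiala, P. Klavík, J. Kratochvíl and R. Nedela, 3-connected reduction for regular graph covers, arXiv:1503.06556.

[3] R. Frucht, Herstellung von Graphen mit vorgegebener abstrakter Gruppe, *Compositio Math.* 6 (1939), 239–250.

[4] A. Gagarin, G. Labelle, P. Leroux and T. Walsh, Two-connected graphs with prescribed three-connected components, arXiv:0712.1869.

[5] C. Jordan, Sur les assemblages de lignes, *J. Reine Angew. Math.* 70 (1869), 185–190.

[6] P. Klavík, R. Nedela and P. Zeman, Jordan-like characterization of automorphism groups of planar graphs, *J. Combin. Theory Ser. B* 157 (2022), 1–39; arXiv:1506.06488.

[7] W. Mader, Eine Eigenschaft der Atome endlicher Graphen, *Arch. Math.* 22 (1971), 333–336.

[8] P. Mani, Automorphismen von polyedrischen Graphen, *Math. Ann.* 192 (1971), 279–303.

[9] B. H. Neumann, Twisted wreath products of groups, *Arch. Math.* 14 (1963), 1–6.

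[10] W. T. Tutte, *Connectivity in Graphs*, University of Toronto Press, 1966.

[11] M. E. Watkins, Connectivity of transitive graphs, *J. Combin. Theory* 8 (1970), 23–29.
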